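\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hgt}{\operatorname{height}}
\newcommand{\depth}{\operatorname{depth}}

\title{Derived Functors of Differential Operators without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
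Jeffries gave two local cohomology formulas for the derived functors of differential operators on a graded Cohen-Macaulay ring. We give short proofs of both that use no duality theorem. The first formula follows by writing the enveloping algebra as a quotient of a polynomial ring and computing the cohomology of one complex in two ways. The second follows by restricting an injective resolution to the punctured spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated algebra over a Noetherian ring $A$, and write $D_{R|A}(M)$ for the $A$-linear differential operators from $R$ to an $R$-module $M$. Smith and Van den Bergh \cite{SV} introduced the right derived functors $R^iD_{R|A}$ in order to decide when differential operators lift from positive characteristic. The main theorem of Jeffries \cite{Jef} computes these functors by local cohomology. The purpose of this note is to give an elementary proof of that theorem.

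\begin{theoremx}[{\cite[Theorem~A]{Jef}}]\label{THM-A}
Let $R$ be a Gorenstein graded algebra of dimension $d$ over a field $K$, and let $\Delta\subseteq R\otimes_K R$ be the diagonal ideal. There are isomorphisms of $R\otimes_K R$-modules:
\begin{enumerate}
\item (Corollary~\ref{cor-field}) $R^iD_{R|K}(R)\cong H^{d+i}_\Delta(R\otimes_K R)$ for every $i\geq 0$;
\item (Theorem~\ref{thm-isolated}) $R^iD_{R|K}(R)\cong H^{i+1}_{R_+}(D_{R|K}(R))$ for $1\leq i\leq d-2$, if $R$ has an isolated singularity.
\end{enumerate}
\end{theoremx}

We also prove the more general forms \cite[Theorems~4.1 and~4.5]{Jef}, in which $R$ is Cohen-Macaulay, the coefficients are in $\omega_R$, and, for part (1), the base is a complete local ring; see Corollary~\ref{cor-local} and Theorem~\ref{thm-isolated}. Two assumptions used in the proofs in \cite{Jef} are made explicit here. An isolated singularity is understood to be smooth over $K$ away from the vertex; over a perfect field this is the same as being regular there. Over a local base, $R\otimes_A R$ is required to be Cohen-Macaulay. This is automatic if $R$ is flat over $A$, and Example~\ref{ex-nonflat} shows that it cannot be omitted.

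Earlier proofs of the first formula go through a duality theory. Jeffries applies graded local duality over both $R$ and $R\otimes_A R$, compares the two Matlis duals, and passes to a direct limit. Ben-Zvi and Nevins \cite[\S2.2]{BZN} prove the formula for Cohen-Macaulay varieties, with arbitrary coefficients, from Nagata compactification and Grothendieck duality. Jiang \cite[\S2]{Jiang} obtains a version for spectral schemes while constructing the twisted inverse image $\infty$-categorically. The second formula is deduced in \cite{Jef} from a form of Horrocks duality due to Dao and Monta\~no. For recent work on dg models of these functors, see \cite{JMMPQ}.

Our proof of the first formula uses only injective modules and the \v Cech complex of a polynomial ring. We present $P=R\otimes_A R$ as a quotient of $Q=R[t_1,\dots,t_n]$ in such a way that $\ft=(t_1,\dots,t_n)$ maps onto $\Delta$. For any complex $J^\bullet$ of $Q$-modules there is then a tautology
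\[ \Hom_Q(P,\Gamma_\ft J^\bullet)=\Gamma_\Delta\Hom_Q(P,J^\bullet). \]
When $J^\bullet$ is an injective resolution of $Q$, the two sides compute the two sides of Theorem~\ref{THM-A}(1). The argument needs neither a grading nor completeness, and linearity over $P$ is automatic because $Q\to P$ is surjective.

The ingredients have precedents. Factoring a map through a polynomial ring is the classical way to construct the twisted inverse image \cite[Chapter~III]{RD}. Smith and Van den Bergh express $R^iD_{R|A}$ as an Ext module over a smooth ambient ring \cite[Proposition~2.2.1 and Corollary~2.2.4]{SV}. Jeffries and Singh \cite[\S3]{JS} use the same coordinates $t_j$, together with the classical description of top local cohomology by inverse polynomials, to make the case $i=0$ explicit for polynomial rings and hypersurfaces. Our contribution is the observation that these ingredients already prove the whole formula.

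\section{Differential operators and injective modules}

All rings are commutative and Noetherian, and $R$ is a finitely generated $A$-algebra. Graded $A$-algebras are $\NN$-graded with $R_0=A$, and $R_+$ is the ideal generated by the elements of positive degree. We ignore shifts in grading.

\subsection*{Differential operators}

Set $P=R\otimes_A R$, regarded as an $R$-algebra through the left factor, and let $\Delta$ be the kernel of the multiplication map $P\to R$. Write $\Gamma_{\mathfrak a}$ for the submodule of elements killed by a power of an ideal $\mathfrak a$; its derived functors are $H^i_{\mathfrak a}$. By definition \cite[\S2.1]{SV},
\[ D_{R|A}(M)=\Gamma_\Delta\Hom_A(R,M)=\Gamma_\Delta\Hom_R(P,M)=\varinjlim_k\Hom_R(P/\Delta^k,M). \]
This is a left exact functor from $R$-modules to $P$-modules, with right derived functors $R^iD_{R|A}(M)=\varinjlim_k\Ext^i_R(P/\Delta^k,M)$.

\subsection*{Injective modules}

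We use two standard facts.
\begin{enumerate}
\item[(I1)] If $I$ is an injective $B$-module, then $\Hom_B(C,I)$ is injective over $C$ for any $B$-algebra $C$, by adjunction, and $\Gamma_{\mathfrak a}I$ is injective over $B$ for any ideal $\mathfrak a$ \cite[Lemma~III.3.2]{Har}.
\item[(I2)] If $X^\bullet$ is a complex of injectives in nonnegative degrees whose only cohomology is a module $N$ in degree $c$, then $H^{j}(GX^\bullet)\cong R^{j-c}G(N)$ for every left exact functor $G$.
\end{enumerate}
For (I2), note that if $c>0$, then $X^0\to X^1$ is a split injection, so the contractible complex $X^0\xrightarrow{=}X^0$ splits off. After $c$ such steps, what is left is an injective resolution of $N$ beginning in degree $c$.

\section{Two formulas for $R^iD_{R|A}(M)$}

Choose generators $x_1,\dots,x_n$ of $R$ as an $A$-algebra, and define a map of $R$-algebras
\[ Q=R[t_1,\dots,t_n]\longrightarrow P,\qquad t_j\longmapsto 1\otimes x_j-x_j\otimes 1 .\]
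It is surjective, and it carries $\ft=(t_1,\dots,t_n)$ onto $\Delta$. For every $Q$-module $N$ we have
\begin{equation}\label{eq-swap}
\Hom_Q(P,\Gamma_\ft N)=\Gamma_\Delta\Hom_Q(P,N),
\end{equation}
since each side consists of the elements of $N$ killed by $\ker(Q\to P)$ and by a power of $\ft$. For an $R$-module $M$, set
\[ M[t]=M\otimes_R Q\qquad\text{and}\qquad E(M)=\Gamma_\ft\Hom_R(Q,M). \]

\begin{lemma}\label{lem-inverse}
Let $M$ be an $R$-module.
\begin{enumerate}
\item $H^n_\ft(M[t])\cong E(M)$ as $Q$-modules, and $H^j_\ft(M[t])=0$ for $j\neq n$.
\item $R^iD_{R|A}(M)\cong\Ext^i_Q(P,E(M))$ as $P$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The \v Cech complex of $M[t]$ is the tensor product over $R$ of $M$ with the $n$ split injections $R[t_j]\to R[t_j^{\pm1}]$. Its only cohomology is therefore the module of inverse polynomials $\bigoplus_{a\in\NN^n}M\,t^{-a-\mathbf 1}$ in degree $n$, where $\mathbf 1=(1,\dots,1)$. An $R$-linear map $\phi\colon Q\to M$ lies in $E(M)$ exactly when it vanishes on all but finitely many monomials. Thus $\phi\mapsto\sum_a\phi(t^a)\,t^{-a-\mathbf 1}$ is an $R$-linear bijection from $E(M)$ to the inverse polynomials, and it commutes with each $t_j$.

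(2) The functor $E$ is exact, since $E(M)$ is naturally a direct sum of copies of $M$. It preserves injectives by (I1), so it preserves injective resolutions. Finally, \eqref{eq-swap} and adjunction give $\Hom_Q(P,E(-))=\Gamma_\Delta\Hom_R(P,-)=D_{R|A}(-)$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $M$ be an $R$-module such that $\Ext^j_Q(P,M[t])=0$ for all $j\neq c$, and set $W=\Ext^c_Q(P,M[t])$. Then $R^iD_{R|A}(M)\cong H^{n-c+i}_\Delta(W)$ as $P$-modules for all $i\geq0$.
\end{theorem}

\begin{proof}
Let $J^\bullet$ be an injective resolution of $M[t]$ over $Q$. By (I1), $\Gamma_\ft J^\bullet$ is a complex of injective $Q$-modules, and by Lemma~\ref{lem-inverse}(1) its only cohomology is $E(M)$ in degree $n$. Likewise, $\Hom_Q(P,J^\bullet)$ is a complex of injective $P$-modules whose only cohomology is $W$ in degree $c$. Applying (I2) to each side of \eqref{eq-swap} gives
\[ \Ext^i_Q(P,E(M))\cong H^{n+i}\big(\Hom_Q(P,\Gamma_\ft J^\bullet)\big)=H^{n+i}\big(\Gamma_\Delta\Hom_Q(P,J^\bullet)\big)\cong H^{n-c+i}_\Delta(W). \]
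The left-hand module is $R^iD_{R|A}(M)$ by Lemma~\ref{lem-inverse}(2). These are $Q$-linear isomorphisms of $P$-modules, so they are $P$-linear.
\end{proof}

It remains to recognize $W$. Suppose first that $A=K$ is a field and that $R$ is Cohen-Macaulay and equidimensional of dimension $d$. Map $S=K[y_1,\dots,y_n]$ onto $R$ by $y_j\mapsto x_j$. Then $\Ext^j_S(R,S)$ vanishes for $j\neq n-d$, and $\Ext^{n-d}_S(R,S)$ is the canonical module $\omega_R$. If $R$ is graded and Gorenstein, then $\omega_R\cong R$; see \cite[\S3.3 and \S3.6]{BH}.

\begin{corollary}\label{cor-field}
In this setting, $R^iD_{R|K}(M)\cong H^{d+i}_\Delta(M\otimes_K\omega_R)$ as $P$-modules for every $R$-module $M$ and all $i\geq 0$. In particular, Theorem~\ref{THM-A}(1) holds.
\end{corollary}

\begin{proof}
The substitution $t_j=1\otimes y_j-x_j\otimes1$ identifies $Q$ with $R\otimes_K S$ and $M[t]$ with $M\otimes_K S$. If $F_\bullet$ resolves $R$ by finite free $S$-modules, then $R\otimes_K F_\bullet$ is a free resolution of $P$ over $Q$, and
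\[ \Hom_Q(R\otimes_K F_\bullet,\,M\otimes_K S)=M\otimes_K\Hom_S(F_\bullet,S). \]
Hence Theorem~\ref{thm-main} applies with $c=n-d$ and $W=M\otimes_K\omega_R$.
\end{proof}

Now let $A$ be local and $R$ graded. Canonical modules are taken to be graded, and dimensions are computed at the maximal homogeneous ideal. We recall how canonical modules of Cohen-Macaulay graded rings change with the ring \cite[3.3.10, 3.3.21, and 3.6.12]{BH}. If $B$ has canonical module $\omega_B$, then $\omega_B[t]$ is a canonical module for $B[t]$. If $C$ is a Cohen-Macaulay graded quotient of $B$, then $\Ext^j_B(C,\omega_B)$ is $\omega_C$ for $j=\dim B-\dim C$, and is zero otherwise.

\begin{corollary}\label{cor-local}
Let $A$ be a local ring, and $R$ be a Cohen-Macaulay graded $A$-algebra that has a canonical module, as is always the case when $A$ is complete. Assume that $P$ is Cohen-Macaulay, and set $d=\hgt(R_+)$. Then $R^iD_{R|A}(\omega_R)\cong H^{d+i}_\Delta(\omega_P)$ as $P$-modules for all $i\geq0$.
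\end{corollary}

\begin{proof}
Take the $x_j$ homogeneous of positive degree, so that $Q\to P$ is graded. Since $\omega_R[t]=\omega_Q$, Theorem~\ref{thm-main} applies with $W=\omega_P$ and $n-c=\dim P-\dim R$.

We check that this number is $d$. Choose a minimal prime $\p$ of $A$ with $\dim A/\p=\dim A$, and let $k$ be its residue field. As $R$ and $P$ are Cohen-Macaulay, the primes $\p+R_+$ and $\p+P_+$ have heights $\dim R-\dim A=d$ and $\dim P-\dim A$, respectively. As $\p$ is minimal, these heights are the dimensions of the fibers $\overline R=R\otimes_A k$ and $\overline R\otimes_k\overline R$. Thus $\dim P-\dim A=2d$, and $\dim P-\dim R=d$.
\end{proof}

If $R$ is Cohen-Macaulay and flat over $A$, then $R\to P$ is flat with Cohen-Macaulay fibers, so the assumption on $P$ holds. That assumption is asserted in the proof of \cite[Theorem~4.1]{Jef} without being listed as a hypothesis. Without it, the formula can fail.

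\begin{example}\label{ex-nonflat}
Let $A=K[[u]]$ and $R=A[x]/(ux)$ with $\deg x=1$, so that $R$ is Gorenstein. Here $Q=R[t]$ and $P=Q/(ut)$. The ring $P$ has components of dimensions one and two, so it is not Cohen-Macaulay. Its canonical module, in the sense customary for such rings, is $\Hom_Q(P,Q)=xQ$. This is killed by $u$, while the identity operator of $R$ is not. Hence $D_{R|A}(R)$ is not isomorphic to $H^j_\Delta(\omega_P)$ for any $j$.
\end{example}

We turn to the second formula. The argument is the familiar comparison of a complex with its sections on the punctured spectrum, applied directly to the complex that defines $R^iD_{R|K}$. It uses nothing about the coefficients except their depth.

\begin{theorem}\label{thm-isolated}
Let $K$ be a field, and $R$ be a graded $K$-algebra that is smooth over $K$ away from $\m=R_+$. Let $M$ be a finitely generated graded $R$-module of depth $s$. Then
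\[ R^iD_{R|K}(M)\cong H^{i+1}_{\m}(D_{R|K}(M))\qquad\text{for } 1\leq i\leq s-2, \]
as $P$-modules. In particular, if $R$ is Cohen-Macaulay of dimension $d$, this holds for $M=R$ and for $M=\omega_R$ with $s=d$, which proves Theorem~\ref{THM-A}(2).
\end{theorem}

\begin{proof}
Let $I^\bullet$ be a minimal injective resolution of $M$, so that $\Gamma_\m I^j=0$ for $j<s$ \cite[3.2.9]{BH}. Set $X^\bullet=D_{R|K}(I^\bullet)$ and $U=\Spec P\smallsetminus V(\m P)$. Each $X^j=\Gamma_\Delta\Hom_R(P,I^j)$ is an injective $P$-module by (I1), so the sheaf $\widetilde{X}^j$ is flasque \cite[Proposition~III.3.4]{Har}. The restriction map $X^j\to\Gamma(U,\widetilde{X}^j)$ is therefore surjective. Its kernel $\Gamma_\m X^j$ lies in $\Hom_K(R,\Gamma_\m I^j)$, so the map is bijective for $j<s$.

By smoothness, the finitely generated $R$-modules $P/\Delta^k$ are locally free away from $\m$ \cite[16.10.1 and 17.12.4]{EGA}. Hence $H^i(X^\bullet)=\varinjlim_k\Ext^i_R(P/\Delta^k,M)$ is $\m$-torsion for $i>0$. It follows that $\widetilde{X}^\bullet|_U$ is a flasque resolution of $\mathcal D|_U$, where $\mathcal D$ is the sheaf associated to $D_{R|K}(M)$. For $1\leq i\leq s-2$ we conclude that
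\[ R^iD_{R|K}(M)=H^i(X^\bullet)\cong H^i\big(\Gamma(U,\widetilde{X}^\bullet)\big)\cong H^i(U,\mathcal D)\cong H^{i+1}_\m(D_{R|K}(M)). \]
The last step is the long exact sequence of local cohomology on the affine scheme $\Spec P$. All of these maps are $P$-linear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZN} D.~Ben-Zvi and T.~Nevins, \emph{Cusps and $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{17} (2004), 155--179.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{RD} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics 20, Springer, 1966.

\bibitem{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

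\bibitem{Jef} J.~Jeffries, \emph{Derived functors of differential operators}, arXiv:1711.03960.

\bibitem{JMMPQ} J.~Jeffries, D.~Mallory, C.~Miller, J.~Pollitz, and E.~Quinlan-Gallego, \emph{Dg models for derived differential operators}, arXiv:2610.23778.

\bibitem{JS} J.~Jeffries and A.~K.~Singh, \emph{Differential operators on classical invariant rings do not lift modulo $p$}, arXiv:2006.03029.

\bibitem{Jiang} A.~Jiang, \emph{Grothendieck duality via diagonally supported sheaves}, arXiv:2303.16086.

\bibitem{SV} K.~E.~Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. (3) \textbf{75} (1997), 32--62.

\end{thebibliography}

\end{document}
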